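\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Qo}{\mathcal Q_\omega}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\sM}{\mathsf M}
\newcommand{\sE}{\mathsf E}
\newcommand{\sW}{\mathsf W}
\newcommand{\sL}{\mathsf L}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title[Saturated critical gKdV in the energy space]{Dynamics in the energy space and sharp blow down law for $L^2$ critical gKdV equations with a saturated perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

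\begin{abstract}
We study the equation $\partial_tu+(u_{xx}+u^5-\gamma u|u|^{q-1})_x=0$, $q>5$, $\gamma>0$, near the ground state. For data with a moment of order ten on the right, Lan proved that the solution converges to a soliton, or blows down at the rate $t^{2/(q+1)}$, or exits a neighborhood of the solitons. We prove that the trichotomy, and the stability of the first and third regimes, require no decay. They hold for all $H^1$ data close to the ground state in $L^2$.

The blow down rate does require decay, and we determine how much. It holds if $\int_{x>R}u_0^2=O(R^{-(q-5)/(q-3)})$, with an explicit universal constant if $O$ is replaced by $o$. It fails under any weaker bound of this type. Slower tails produce every rate $t^\nu$ with $\frac2{q+1}<\nu<\frac13$, and the exponent $\frac13$ cannot be reached.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
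We are interested in the Cauchy problem
\begin{equation}\label{eq}\tag{${\rm gKdV}_\gamma$}
\partial_tu+(u_{xx}+f_\gamma(u))_x=0,\qquad u(0)=u_0\in H^1(\R),
\end{equation}
where $f_\gamma(u)=u^5-\gamma u|u|^{q-1}$, $q>5$ and $\gamma>0$. With $F_\gamma(u)=\int_0^uf_\gamma$, the mass $M_0=\int u^2$ and the energy $E_0=\int(\frac12u_x^2-F_\gamma(u))$ are conserved. Together with the local theory \cite{Ka,KPV}, this shows that solutions are global and bounded in $H^1$, and depend continuously on the data on bounded time intervals.

Let $m=\frac{q-5}2$. The change of unknown $u\mapsto\lambda_0^{1/2}u(\lambda_0^3t,\lambda_0x)$ preserves the mass and replaces $\gamma$ by $\gamma\lambda_0^{-m}$. For $0\le\omega<\omega^*\ll1$, let $\Qo$ be the positive even decaying solution of
$$\Qo''-\Qo+f_\omega(\Qo)=0,$$
so that $Q=\mathcal Q_0=(3/\cosh^2(2x))^{1/4}$. The solitary waves are the translates, at speed $\lambda_0^{-2}$, of $\lambda_0^{-1/2}\mathcal Q_{\gamma\lambda_0^{-m}}(\cdot/\lambda_0)$. We denote by $\mathcal T_{\alpha^*,\gamma}$ the set of $H^1$ functions whose $L^2$ distance to this family (with $\gamma\lambda_0^{-m}<\omega^*$) is less than $\alpha^*$.

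\subsection{Results for the unperturbed equation}
For $\gamma=0$, Martel, Merle and Rapha\"el \cite{MMR1} classified the solutions with data in
$$\mathcal A_{\alpha_0}=\Big\{Q+\e_0\ \Big|\ \|\e_0\|_{H^1}<\alpha_0,\ \int_{y>0}y^{10}\e_0^2<1\Big\}.$$
They blow up at the rate $(T-t)^{-1}$, converge to a soliton, or exit. The soliton regime is a threshold manifold \cite{MMNR}. This classification is false in $H^1$. Slowly decaying tails create other blow up rates \cite{MMR3} and, as shown by Martel and Pilod \cite{MP}, solitons that flatten at any rate $t^\nu$, $0<\nu<\frac13$. Scattering and soliton resolution for $\gamma=0$, below or near the mass of $Q$, are studied in the recent preprints \cite{P1,P2}, which are not used here.

\subsection{Results for the saturated equation}
The following theorem is the starting point of this paper. It was used in \cite{Lan2} to continue solutions of the unperturbed equation after blow up.

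\begin{theorem}[Lan \cite{Lan}]\label{TL}
Let $q>5$, $0<\gamma\ll\alpha_0\ll\alpha^*\ll1$ and $u_0\in\mathcal A_{\alpha_0}$. Either $u$ leaves $\mathcal T_{\alpha^*,\gamma}$, or it converges in $H^1_{\rm loc}$ to a solitary wave up to translations, or $\lambda^{1/2}(t)u(t,\lambda(t)\cdot+x(t))\to Q$ in $H^1_{\rm loc}$ with
\begin{equation}\label{rate}
\lambda(t)\asymp t^{\frac2{q+1}},\qquad x(t)\asymp t^{\frac{q-3}{q+1}}\qquad\text{as }t\to+\infty.
\end{equation}
The three cases occur, and the first two are stable in $\mathcal A_{\alpha_0}$.
\end{theorem}

To our knowledge, the decay assumption in Theorem \ref{TL} has not been weakened since.

\subsection{Statement of the main results}
We determine the decay needed for each conclusion of Theorem \ref{TL}. Our set of initial data is
$$\U_\alpha=\Big\{u\in H^1\ \Big|\ \gamma\lambda_0^{-m}+\|\lambda_0^{\frac12}u(\lambda_0\cdot+x_0)-Q\|_{L^2}<\alpha\text{ for some }\lambda_0>0,\ x_0\in\R\Big\}.$$
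It involves no weight and no smallness of the derivative, and $\mathcal A_{\alpha}\subset\U_{2\alpha}$ if $\gamma<\alpha$.

\begin{theorem}[Dynamics in the energy space]\label{T1}
Let $q>5$ and $0<\alpha_0\ll\alpha^*<\alpha^*(q)\ll1$. For all $\gamma>0$ and $u_0\in\U_{\alpha_0}$, exactly one of the following holds.

\noindent{\rm-(Soliton):} $u(t)\in\mathcal T_{\alpha^*,\gamma}$ for all $t\ge0$, and for some $\lambda_\infty>0$ and some $C^1$ function $x(t)\sim t/\lambda_\infty^2$,
$$\lambda_\infty^{\frac12}u(t,\lambda_\infty\cdot+x(t))\to\mathcal Q_{\gamma\lambda_\infty^{-m}}\quad\text{in }H^1(y>-R)\text{ for all }R.$$
{\rm-(Blow down):} $u(t)\in\mathcal T_{\alpha^*,\gamma}$ for all $t\ge0$, and for some $C^1$ functions $\lambda(t)$, $x(t)$,
\begin{gather}
\lambda^{\frac12}(t)u(t,\lambda(t)\cdot+x(t))\to Q\quad\text{in }L^2(y>-R)\text{ for all }R,\label{conv}\\
\lambda(t)\to+\infty,\qquad\lambda(t)=o(t^{\frac13}),\qquad x(t)\sim\int_0^t\lambda^{-2}.\nonumber
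\end{gather}
{\rm-(Exit):} $u(t^*)\notin\mathcal T_{\alpha^*,\gamma}$ for some $t^*>0$.

The three regimes occur, and (Soliton) and (Exit) are open in $H^1$. Moreover, $E_0<0$ implies (Soliton), and $M_0<\int Q^2$ implies (Exit).
\end{theorem}

To describe the blow down regime, we set
$$\mu(R)=\int_{x>R}u_0^2,\qquad p_*=\frac{q-5}{q-3},\qquad I=\int Q,\qquad d=\frac{2(q-5)}{(q+1)I^2}\int Q^{q+1}.$$

\begin{theorem}[Blow down law]\label{T2}
Let $u$ be in the (Blow down) regime.
\begin{enumerate}
\item If $\mu(R)=O(R^{-p})$ with $0<p\le p_*$, then $C^{-1}x(t)^{p/m}\le\lambda(t)\le Cx(t)^{1-p}$ for large $t$, with $C=C(u)$. If $p=p_*$, then \eqref{rate} holds.
\item Assume that $\int_{x>R}\big(u_0-cx^{-\frac{q-4}{q-3}}\big)^2=o(R^{-p_*})$ for some $c\in\R$. Then
$$\lambda(t)\sim\big(\ell(c)\,t\big)^{\frac2{q+1}},\qquad x(t)\sim\frac{q+1}{q-3}\,\frac t{\lambda^2(t)},\qquad\ell(c)=\frac{q+1}{q-3}\,Y_c^{q-3},$$
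where $Y_c$ is the positive root of $\frac Y{q-3}=\frac{2c}I+d\gamma Y^{4-q}$. In particular, if $\mu(R)=o(R^{-p_*})$, then
\begin{equation}\label{univ}
\lambda(t)\sim\bigg(\frac{2(q-5)\int Q^{q+1}}{(\int Q)^2}\,\gamma t\bigg)^{\frac2{q+1}}.
\end{equation}
\item If $\int_{x>0}xu_0^2<\infty$, then \eqref{conv} holds in $H^1(y>-R)$ for all $R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{T3}
For all $q>5$ and $\gamma>0$, each of the following behaviors is realized by a (Blow down) solution with data in $\U_{\alpha_0}$.
\begin{enumerate}
\item Given $c\in\R$: the assumption of Theorem \ref{T2}\,(2) holds. Note that $\ell(c)$ takes all values in $(0,+\infty)$.
\item Given a function $\Xi\ge1$ tending to $+\infty$: $\mu(R)=O(\Xi(R)R^{-p_*})$, and
$$\liminf_{t\to+\infty}t^{-\frac2{q+1}}\lambda(t)=0,\qquad\limsup_{t\to+\infty}t^{-\frac2{q+1}}\lambda(t)=+\infty.$$
\item Given $0\le p<1$: $\int_{x>0}x^pu_0^2<\infty$, and the left side of \eqref{conv} is unbounded in $H^1(-1,1)$.
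\item Given $0<p<p_*$: $\mu(R)=O(R^{-p})$, and $\lambda(t)\sim Cx(t)^{1-p}\sim C't^\nu$ with $C,C'>0$. Here $\nu=\frac{1-p}{3-2p}$ takes all values in $(\frac2{q+1},\frac13)$.
\end{enumerate}
\end{theorem}

\noindent{\it Comments on the results:}

{\it 1. The optimal weights.} Consider data with $\int_{x>0}x^pu_0^2<\infty$, so that $p=10$ in Theorem \ref{TL}. The trichotomy holds for $p=0$. The rates \eqref{rate} hold for all blow down solutions of this class if and only if $p\ge\frac{q-5}{q-3}$, and they then take the form \eqref{univ}. The $H^1_{\rm loc}$ convergence of all these solutions holds if and only if $p\ge1$.

{\it 2. The effective equation.} As a function of the position of the soliton, $z=\lambda^{1/2}$ obeys
\begin{equation}\label{ode}
\frac{dz}{dx}\approx\frac2I\,u_0(x)+d\gamma z^{4-q},
\end{equation}
in the sense of Proposition \ref{Plaw}. The first term appears for power tails in \cite{MMR3,MP}, and the second one in \cite{Lan}. They balance at the exponent $p_*$.

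{\it 3. Open questions.} We do not determine how slowly $\lambda$ can grow for general $H^1$ data. We also do not study the regularity of the set of blow down data, or the flow after the exit time.

\subsection{Notation}
We write $(f,g)=\int fg$, $\jy=(1+y^2)^{1/2}$, $\Lambda f=\frac12f+yf'$, $Lf=-f''+f-5Q^4f$, and
$$\sigma=\frac1{m+1}=\frac2{q-3},\qquad\text{so that }p_*=1-\sigma=m\sigma.$$
Unless otherwise stated, the constants in $\lesssim$ and $O(\cdot)$ depend only on $q$. We write $A\asymp B$ if $A/B$ stays between two positive constants, and $A\sim B$ if $A/B\to1$. By $\delta(\kappa)$ we denote a quantity that tends to $0$ with $\kappa$. Weighted mass and energy estimates are derived for $H^3$ solutions, and their integrated forms extend to $H^1$ by continuity of the flow.

\subsection{Outline of the proof}
\subsubsection{Monotonicity}
The functionals of \cite{MMR1,Lan} contain the energy and a weight that grows on the right. We work at the level of the mass, with a bounded weight. The virial estimate of Martel and Merle \cite{MM} leaves one direction uncontrolled, and a compactly supported correction recovers it. Direct virial arguments of this kind were used for other problems in \cite{MM3,KMM}. We obtain that the local norm of the remainder is square integrable in the rescaled time, which gives the trichotomy. The stability of (Soliton) follows the localization method of \cite{MMT}.

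\subsubsection{The blow down law}
Under the critical decay assumption, the quadratic error in the evolution of the energy of the soliton is as large as the main term. The key point is that this quadratic form vanishes on all time harmonic solutions of the linearized equation (Lemma \ref{Lnull}), so that it is negligible after integration in time. We combine this with the $L^1$ type functional of \cite{MM2,MMR1}, truncated in the original space variable, to derive \eqref{ode}.

\subsubsection{Optimality}
Blow down solutions separate two open regimes, so they exist for any small prescribed tail. Theorem \ref{T3} follows from \eqref{ode}, Baire's theorem and a continuation argument.

\section{Decomposition of the flow}
\subsection{The ground states and the linearized operator}
Recall that $LQ'=0$, $L\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$. We use two known coercivity properties. For the first, see \cite{W} and \cite[Lemma 2.1]{MMR1}. For the second, see \cite[Proposition 4]{MM} and \cite[Lemma 3.4]{MMR1}.

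\begin{lemma}\label{Lcoer}
There is $c_0>0$ such that for all $v\in H^1$, both $(Lv,v)$ and
$$\int\big(3v_y^2+v^2-5Q^4v^2+20yQ'Q^3v^2\big)$$
are at least $c_0\|v\|_{H^1}^2-c_0^{-1}[(v,Q)^2+(v,\Lambda Q)^2+(v,y\Lambda Q)^2]$.
\end{lemma}

Apply the implicit function theorem in a space of even, exponentially decaying functions (compare \cite[Section 2.1]{Lan}). It shows that $\Qo$ is $C^1$ in $\omega$, and that $\Qo$, $Z_\omega=\partial_\omega\Qo$ and their first two derivatives are $O(e^{-2|y|/3})$ uniformly in $\omega$. Let
$$\sM(\omega)=\int\Qo^2-\int Q^2,\qquad\sE(\omega)=-\int\big((\Qo')^2-2F_\omega(\Qo)\big),\qquad\sW=\sM-\sE.$$
Multiplying the equation of $\Qo$ by $\Lambda\Qo$ and by $Z_\omega$ gives $\sE=\frac{m\omega}{q+1}\int\Qo^{q+1}$ and $\sW'=\frac2{q+1}\int\Qo^{q+1}$. Thus, for $\omega^*$ small, $\sM$, $\sE$ and $\sW$ are $C^1$, increasing and comparable to $\omega$, and
\begin{equation}\label{WE}
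m\omega\sW'(\omega)=2\sE(\omega),\qquad\sE'(0)=dI^2/4.
\end{equation}

\subsection{Geometrical decomposition}
Let $\kappa>0$ be a small constant depending only on $q$. We will take $\alpha^*(q)\ll\kappa$. With each $u\in\U_\kappa$ we associate parameters $(\lambda,x)$ such that
\begin{equation}\label{orth}
\e=\lambda^{\frac12}u(\lambda\cdot+x)-\Qo,\qquad\omega=\gamma\lambda^{-m},\qquad(\e,\Lambda Q)=(\e,y\Lambda Q)=0,
\end{equation}
with $\omega+\|\e\|_{L^2}\lesssim\alpha$ if $u\in\U_\alpha$, $\alpha\le\kappa$. This is the usual application of the implicit function theorem: the Jacobian matrix in the rescaled parameters is $\|\Lambda Q\|^2_{L^2}\,{\rm Id}+O(\kappa)$. The parameters are unique, continuous for the $L^2$ topology, and $C^1$ in time along a solution.

We introduce
\begin{gather*}
\be=\e_y^2+\e^2+\omega|\e|^{q+1},\qquad\br=|\e|^3+\e^6+\omega(\e^2+|\e|^q),\\
\N=\int\be\,\jy^{-\frac52},\qquad n=\|\jy^{-\frac54}\e\|_{L^2},\qquad\eta=\omega^{\frac1{q-1}}+\|\jy^{-\frac14}\e\|_{L^2}.
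\end{gather*}
The quantity $\N$ need not be small. However,
\begin{equation}\label{neta}
n\le\min(\eta,\N^{\frac12}),\qquad\eta\le\delta(\kappa),\qquad\int\jy^{-\frac32}\e^2\le\eta n.
\end{equation}
On any interval $U$ of length one,
\begin{equation}\label{GN}
\int_U\br\lesssim\big(\|\e\|_{L^2(U)}+\omega^{\frac1{q-1}}\big)\int_U\be.
\end{equation}
Indeed, for $|\e|^3+\e^6$ this is the Gagliardo--Nirenberg inequality. For $\omega|\e|^q$, one distinguishes whether or not $|\e|\le\omega^{-1/(q-1)}$. In particular, $\int\br\,e^{-|y|/10}\lesssim\eta\N$.

The mass and the energy carried by the soliton are measured by $h$ and $k$, where
$$b=2(\e,\Qo),\qquad h=b+\sM(\omega),\qquad k=b+\sE(\omega).$$
We have
\begin{equation}\label{mass}
|b|\lesssim n,\qquad h-k=\sW(\omega),\qquad h+\int\e^2=M_0-\int Q^2.
\end{equation}

\subsection{Modulation equations}
Let $u(t)\in\U_\kappa$ be a solution, and set
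$$s=\int_0^t\lambda^{-3},\qquad a_1=\frac{\lambda_s}\lambda,\qquad a_2=\frac{x_s}\lambda-1,\qquad\partial^\sharp=\partial_s-(1+a_2+a_1y)\partial_y.$$
The operator $\partial^\sharp$ annihilates functions of $x(s)+\lambda(s)y$. The equation of $\e$ is
\begin{multline}\label{eqe}
\e_s=a_1\Lambda\e+(1+a_2)\e_y-\big(\e_{yy}+f_\omega(\e)+G\big)_y\\+a_1(\Lambda\Qo+m\omega Z_\omega)+a_2\Qo',
\end{multline}
where $G=f_\omega(\Qo+\e)-f_\omega(\Qo)-f_\omega(\e)$ satisfies
\begin{equation}\label{G}
|G-5Q^4\e|\lesssim e^{-\frac{|y|}2}\big(\omega|\e|+\e^2+\e^4+\omega|\e|^{q-1}\big).
\end{equation}
For a complex valued function $V$ we define
\begin{gather*}
a_1^0(V)=\frac{(V,L(\Lambda Q)')}{\|\Lambda Q\|_{L^2}^2},\qquad a_2^0(V)=\frac{(V,L(y\Lambda Q)')}{\|\Lambda Q\|_{L^2}^2},\\
\mathcal LV=(LV)'+a_1^0(V)\Lambda Q+a_2^0(V)Q',\\
\B(V)=20\int Q^3Q'|V|^2-2\re\Big[\overline{a_1^0(V)}\,(V,\Lambda Q+2Q)+\overline{a_2^0(V)}\,(V,Q')\Big].
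\end{gather*}

\begin{proposition}
As long as $u(t)\in\U_\kappa$, the following holds.
\begin{enumerate}
\item Parameters: for all $R>0$,
\begin{equation}\label{mod}
|a_1|+|a_2|\lesssim n+\N,\qquad\|\e_s-\mathcal L\e\|_{H^{-2}(-R,R)}\le C_R(\omega n+\N).
\end{equation}
\item Weighted mass: let $\Phi(s,y)$ be a weight which is bounded together with $\partial^\sharp\Phi$ and its $y$ derivatives, and let $|\Phi|_*=\sup_ye^{-|y|/10}(|\Phi|+|\Phi_y|)$. Then
\begin{align}
\frac d{ds}\int\Phi\e^2={}&\int(\partial^\sharp\Phi+\Phi_{yyy})\e^2-\int\Phi_y\Big(3\e_y^2-\frac53\e^6+\frac{2q}{q+1}\omega|\e|^{q+1}\Big)\label{kato}\\
&+\int(5Q^4\Phi_y-20Q^3Q'\Phi)\e^2+2(\Phi\e,a_1\Lambda Q+a_2Q')+O(|\Phi|_*\eta\N).\nonumber
\end{align}
The whole second line is $O(|\Phi|_*\N)$.
\item Laws of $h$, $b$ and $k$:
\begin{equation}\label{laws}
|h_s|\lesssim\N,\quad|b_s|\lesssim\omega n+\N,\quad\lambda^2\Big(\frac k{\lambda^2}\Big)_s=\B(\e)+O(\eta\N)=O(\N).
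\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take the scalar product of \eqref{eqe} with $\Lambda Q$ and $y\Lambda Q$. By \eqref{orth}, \eqref{GN} and \eqref{G},
$$|a_j-a_j^0(\e)|\lesssim(|a_1|+|a_2|)(\omega+n)+\omega n+\N.$$
This gives the first bound. It follows that $|a_j|n\lesssim\N$ and $|a_j-a_j^0(\e)|\lesssim\omega n+\N$. The second bound then follows from \eqref{eqe}, since $\partial_y$ maps $L^1$ to $H^{-2}$.

(2) Multiply \eqref{eqe} by $2\Phi\e$ and integrate by parts. The first line of \eqref{kato} comes from the terms that do not contain $\Qo$. Let
\begin{align*}
H&=F_\omega(\Qo+\e)-F_\omega(\Qo)-f_\omega(\Qo)\e-F_\omega(\e),\\
G_2&=f_\omega(\Qo+\e)-f_\omega(\Qo)-f'_\omega(\Qo)\e.
\end{align*}
Since $H_y=G\e_y+\Qo'G_2$, we have
$$-2\int\Phi\e G_y=2\int\Phi_y(\e G-H)-2\int\Phi\Qo'G_2.$$
Up to $O(e^{-|y|/2}\br)$, both $\e G$ and $2H$ equal $5Q^4\e^2$, and $2\Qo'G_2$ equals $20Q^3Q'\e^2$. Replacing the last two terms of \eqref{eqe} by $a_1\Lambda Q+a_2Q'$ costs $O(|\Phi|_*\omega\N)$.

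(3) By \eqref{mass} and \eqref{kato} with $\Phi=1$,
$$h_s=20\int Q^3Q'\e^2-2(\e,a_1\Lambda Q+a_2Q')+O(\eta\N).$$
Since $\omega_s=-ma_1\omega$, this gives the bounds on $h_s$ and $b_s$. Finally, \eqref{WE} yields $k_s=h_s+2a_1\sE(\omega)$, so that $k_s-2a_1k=h_s-2a_1b=\B(\e)+O(\eta\N)$.
\end{proof}

\section{Monotonicity formula}
\subsection{A Lyapunov functional with bounded weight}

\begin{proposition}\label{Pmon}
If $\kappa$ is small enough, there is a continuous functional $\F$ on $\U_\kappa$ such that
\begin{equation}\label{Fb}
h-Cn^2\le\F\le h+2\int_{y>0}\e^2+C\eta n,
\end{equation}
and such that $\N\lesssim-\F_s$ along any solution in $\U_\kappa$.
\end{proposition}

\begin{proof}
Let $B\gg1$, $\phi(y)=\int_0^y\langle y'/B\rangle^{-5/2}dy'$ and $\N_B=\int\phi'\be\ge\N$.

\noindent{\bf Step 1: Virial estimate.}
We apply \eqref{kato} to $\Phi=\phi$. By \eqref{neta}, \eqref{GN} and \eqref{mod},
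$$\int\phi'\big((|a_2|+|a_1y|)\e^2+\e^6\big)\le C_B\delta(\kappa)\N.$$
Since $(\e,y\Lambda Q)=0$ and $(\e,yQ')=-\frac12(\e,Q)$, we have
$$|(\phi\e,a_1\Lambda Q+a_2Q')|\lesssim(n+\N)(|b|+\omega n+n/B).$$
The term containing $|\e|^{q+1}$ is dissipative. Up to $O(\N_B/B)$, the remaining quadratic terms are the opposite of the second form of Lemma \ref{Lcoer}, evaluated at $v=\e\sqrt{\phi'}$. The three scalar products of that lemma are $O(|b|+\omega n+n/B)$. Therefore
\begin{equation}\label{vir}
\frac d{ds}\int\phi\e^2\le-\Big(c_1-\frac CB-C_B\delta(\kappa)\Big)\N_B+C_1b^2,
\end{equation}
where $c_1,C_1>0$ do not depend on $B$.

\noindent{\bf Step 2: Control of $b$.}
Let $\chi$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $g(y)=\chi(y/B)\int_0^y\Lambda Q$. Then $(g,\Lambda Q)=0$ by parity, and $(g,Q')=O(1/B)$ because $(\Lambda Q,Q)=0$. The function $Lg'+2Q$ vanishes for $|y|\le B$ and is $O(B^{-1}\mathbf 1_{|y|\le2B}+e^{-|y|/2})$. Hence \eqref{mod} gives
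$$\frac d{ds}(\e,g)=b+O(B^{-\frac12}\N_B^{\frac12})+O_B(\omega n+\N).$$
Using the bound on $b_s$ in \eqref{laws}, we obtain
\begin{equation}\label{bg}
\frac d{ds}\big[b\,(\e,g)\big]\ge\frac12b^2-\Big(\frac CB+C_B\delta(\kappa)\Big)\N_B.
\end{equation}

\noindent{\bf Step 3: Conclusion.}
We fix $B$ large, then $\kappa$ small, and set
$$\F=h+\int\e^2+\frac1{\phi(+\infty)}\Big[\int\phi\e^2-2C_1b\,(\e,g)\Big].$$
The monotonicity follows from \eqref{mass}, \eqref{vir} and \eqref{bg}. The weight $1+\phi/\phi(+\infty)$ lies in $(0,2)$ and is $O(\jy^{-3/2})$ for $y<0$. Thus \eqref{Fb} follows from \eqref{neta}.
\end{proof}

\subsection{Control of the tail on the right}
After a translation, $\xi_0=x(0)$ is any positive number we choose. We set
$$\xi=\xi_0+\int_0^s\lambda\,ds'=\xi_0+\int_0^t\lambda^{-2}dt',\qquad w_0(x)=\frac1{\lambda^{1/2}(0)}\,\e\Big(0,\frac{x-\xi_0}{\lambda(0)}\Big).$$

\begin{lemma}\label{Ltail}
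Let $A\ge1$. Assume that $u\in\U_\kappa$ and $|x-\xi|+2A\lambda\le\xi/4$ on $[0,s]$. Then for all $X\ge\xi(s)$,
\begin{multline*}
\xi(s)\int_{y>2A}\e^2(s)+\int_0^s\lambda\int_{2A<y<3X/\lambda}\be\,ds'\\
\lesssim\int_{x>\xi_0}\min(x,X)w_0^2+\int_0^s\big(A^{-\frac12}+C_A\eta\big)\xi\N\,ds'.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. We apply \eqref{kato} to
$$\Phi=\zeta(y/A)\Theta(r),\qquad\Theta(r)=\frac{rX}{r+X},\qquad r=x(s)+\lambda y-\frac\xi2.$$
We have $\xi/4\le r\le\xi$ for $0\le y\le2A$, and $|\Phi|_*\lesssim\xi/A$. Moreover,
\begin{gather*}
\Phi_y=A^{-1}\zeta'\Theta+\lambda\zeta\Theta',\qquad\partial^\sharp\Phi=-(1+a_2+a_1y)A^{-1}\zeta'\Theta-\tfrac\lambda2\zeta\Theta',\\
|\Phi_{yyy}|\le CA^{-3}\xi\,\mathbf 1_{[A,2A]}+\tfrac\lambda8\zeta\Theta'.
\end{gather*}
The first term in $\Phi_{yyy}$ and the second line of \eqref{kato} contribute $O(A^{-1/2}\xi\N)$. On $[A,2A]$, the terms containing $a_1$, $a_2$ or $\e^6$ contribute at most $C_A\eta\xi\N$. For $y>2A$, the term $\e^6$ is absorbed by means of \eqref{GN}. Hence
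$$\frac d{ds}\int\Phi\e^2+\frac\lambda4\int_{y>2A}\Theta'(r)\be\lesssim(A^{-\frac12}+C_A\eta)\xi\N.$$
We integrate in time, noting that $\Theta(r)\ge\xi/5$ for $y\ge0$ and that $\Theta'(r)\gtrsim1$ for $0\le\lambda y\le3X$.
\end{proof}

\section{Rigidity of the dynamics and proof of Theorem \ref{T1}}
\subsection{Consequences of the monotonicity formula}
We call a solution \emph{trapped} if $u(t)\in\U_\kappa$ for all $t\ge0$.

\begin{lemma}\label{Ltrap}
Let $u$ be trapped. Then $s$ and $\xi$ tend to $+\infty$ with $t$. With $D(s)=\int_s^\infty\N$, we have:
\begin{enumerate}
\item $n^2\lesssim D\lesssim\F\lesssim\kappa$, $\ \omega\to\omega_\infty\ge0$ and $h\to\sM(\omega_\infty)$.
\item $\lambda+|x-\xi|\lesssim\lambda(0)+\int_0^s\lambda D^{1/2}ds'=o(\xi)$, and $\lambda^3=o(t)$.
\item $\int_{y>0}\e^2\to0$.
\item If $u_0\in\U_{\alpha_0}$, then $\omega+\|\e\|_{L^2}^2\lesssim\alpha_0$ for all $t\ge0$.
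\item If $\omega_\infty=0$, then $\omega\lesssim D$ and $\eta\lesssim D^{1/(q-1)}+D^{1/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{Pmon} gives $\int\N ds\lesssim\kappa$. If $s$ were bounded, $\lambda$ would be bounded by \eqref{mod}, and so would $t=\int\lambda^3ds$, which is absurd. Since $\omega\lesssim\kappa$, $\lambda$ is bounded from below, so $\xi\to+\infty$.

(1) By \eqref{kato} with $\Phi=\jy^{-5/2}$, $|(n^2)_s|\lesssim\N$. As $n^2$ is integrable, $n^2\lesssim D$, and thus $b\to0$. By \eqref{laws}, $h$ converges, hence so does $\sM(\omega)=h-b$. Then $\lim\F\ge0$ by \eqref{Fb}, and $D\lesssim\F$.

(2) We have $\int_j^{j+1}(|a_1|+|a_2|)ds\lesssim D^{1/2}(j)$. In particular, the values of $\lambda$ on a unit interval are comparable. It remains to integrate $\lambda_s=\lambda a_1$, $(x-\xi)_s=\lambda a_2$ and $(\lambda^3)_s=3\lambda^3a_1$ on unit intervals and to sum.

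(3) Take $\xi_0\gg\lambda(0)$. By (2), Lemma \ref{Ltail} applies with $A=1$ and $X=\xi(s)$. Its right side is $o(\xi)$ by dominated convergence. The region $0<y<2$ is controlled by $n$.

(4) We have $D(0)\lesssim\F(0)\lesssim\alpha_0$, so $|h|+\|\e\|_{L^2}^2\lesssim\alpha_0$ by \eqref{laws} and \eqref{mass}. Let $s_1$ minimize $\lambda$ on $[0,s]$. Integrating the law of $k/\lambda^2$ gives $|k(s_1)|\lesssim|k(0)|+D(0)$. Thus $\omega(s)\le\omega(s_1)\lesssim(h-k)(s_1)\lesssim\alpha_0$.

(5) Let $s_1$ minimize $\lambda$ on $[s,\infty)$. Since $h$ and $k/\lambda^2$ tend to $0$, \eqref{laws} gives $|h(s_1)|+|k(s_1)|\lesssim D(s_1)$. Thus $\omega(s)\le\omega(s_1)\lesssim D(s)$. Finally, $\|\jy^{-1/4}\e\|_{L^2}\lesssim n^{1/5}$ by H\"older's inequality.
\end{proof}

\subsection{Stability on the right}
Suppose that $u(t)\in\U_\kappa$ and $\frac12\le\lambda(t)\le2$ on some time interval. Since $\int\N ds\lesssim\kappa$, \eqref{mod} gives on this interval
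\begin{equation}\label{speed}
x(t')-x(t)\ge\tfrac18(t'-t)-1\qquad\text{for }t'\ge t.
\end{equation}
For a large constant $B_1$, $x_0\in\R$ and $\frac18\le c\le8$, let
$$\Psi=\Big(1+e^{-(x-x_0-t/16)/B_1}\Big)^{-1},\qquad\mathcal I_c=\int\Psi\big(u_x^2-2F_\gamma(u)+cu^2\big).$$
A direct computation gives
\begin{multline*}
\frac{d\mathcal I_c}{dt}=\int\Big(\Psi_{xxx}-\frac{\Psi_x}{16}\Big)(u_x^2+cu^2)-\int\Psi_x\Big[(u_{xx}+f_\gamma(u))^2+2u_{xx}^2+3cu_x^2\Big]\\
+\int\Psi_x\Big[\tfrac18F_\gamma(u)+2f_\gamma'(u)u_x^2+2c\big(uf_\gamma(u)-F_\gamma(u)\big)\Big].
\end{multline*}
The first line is at most $-\frac1{300}\int\Psi_x(u^2+u_x^2+u_{xx}^2)$. In the second line, the terms containing $\gamma$ are nonpositive. On a unit interval $U$,
$$\int_U(u^6+u^4u_x^2)\lesssim\|u\|_{L^2(U)}^4\|u\|_{H^2(U)}^2,$$
and $\|u\|_{L^2(U)}\lesssim\kappa$ if $U$ is far from $x(t)$. Thus, for a fixed $R_0$,
\begin{equation}\label{enmon}
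\frac{d\mathcal I_c}{dt}\lesssim\|u(t)\|^6_{H^1(|x-x(t)|<R_0)}\,e^{-|x(t)-x_0-t/16|/B_1}.
\end{equation}

\begin{lemma}\label{Lstab}
For all $\beta>0$ there is $\delta>0$ with the following property. Assume that $u(t)\in\U_\kappa$ and $\frac12\le\lambda(t)/\lambda(t_1)\le2$ on $[t_1,t_2]$, and that
\begin{equation}\label{good}
\N(t_1)+\int_{y>0}\be(t_1)<\delta.
\end{equation}
Then $\int_{y>-1/\beta}\be+b^2+\omega(t_1)\big(\lambda/\lambda(t_1)-1\big)^2\le\beta$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $\lambda(t_1)=1$, so that $\gamma=\omega(t_1)\lesssim\kappa$. Take $x_0=x(t_1)-t_1/16-R$ and $\mathcal E=\int\Psi\be\,dy$. Below, $o(1)$ denotes quantities that are arbitrarily small, uniformly in $\gamma$, if $R$ is chosen large and then $\delta$ small. As long as $\mathcal E\le1$, \eqref{speed}--\eqref{good} give, for all $c\in[\frac18,8]$,
$$\mathcal I_c(t)\le\mathcal I_c(t_1)+o(1)\le-\sE(\gamma)+c\Big(\int Q^2+\sM(\gamma)\Big)+o(1).$$
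Fix $t$ and let $c=(1+\vartheta)\lambda^{-2}(t)$, with $|\vartheta|$ small. Expanding around $\Qo$ gives
\begin{multline}\label{expand}
\lambda^2\mathcal I_c=-k+(1+\vartheta)\Big(\int Q^2+h\Big)\\+\int\Psi\big(\e_y^2+(1+\vartheta)\e^2-2F_\omega(\e)-2H\big)+o(1).
\end{multline}
Apply \eqref{GN}, and Lemma \ref{Lcoer} to $\e\sqrt\Psi$. For $B_1$ large, the last integral is at least $c_2\mathcal E-C_2b^2-o(1)$, with $c_2,C_2>0$. Choosing $\vartheta=2C_2b$, we find
$$c_2\mathcal E+C_2b^2+2C_2b\big(\sM(\omega)-\sM(\gamma)\big)+\Delta(\lambda)\le o(1),$$
where $\Delta(\lambda)=\sW(\gamma\lambda^{-m})-\sM(\gamma)+\lambda^2\sE(\gamma)$. We have $\Delta(1)=0$, and $\lambda\Delta'=2\lambda^2\sE(\gamma)-2\sE(\gamma\lambda^{-m})$ by \eqref{WE}. Hence $\Delta\gtrsim\gamma(\lambda-1)^2$. The third term is $O(\gamma|b||\lambda-1|)$, and is absorbed because $\gamma$ is small. So $\mathcal E+b^2+\gamma(\lambda-1)^2\le o(1)$, which also closes the bootstrap on $\mathcal E$.
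\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}\leavevmode

\noindent{\bf Step 1: The trichotomy.}
If $u(t)$ is $\alpha^*$-close in $L^2$ to a solitary wave of scale $\lambda_0$, the conservation of mass gives $\sM(\gamma\lambda_0^{-m})\lesssim\alpha^*$, so that $u(t)\in\U_\kappa$. Conversely, by Lemma \ref{Ltrap}\,(4), a trapped solution stays in $\U_{C\sqrt{\alpha_0}}\subset\mathcal T_{\alpha^*,\gamma}$. Thus (Exit) means that $u$ is not trapped. This is an open condition, because trapped solutions stay in $\U_{\kappa/2}$. If $u$ is trapped and $\omega_\infty=0$, Lemma \ref{Ltrap} gives (Blow down).

\noindent{\bf Step 2: The soliton regime.}
Let $u$ be trapped with $\omega_\infty>0$. Then $\lambda\to\lambda_\infty$ and $x(t)\sim t/\lambda_\infty^2$. Rescale so that $\lambda_\infty=1$, and fix $t_0$ such that $\frac12\le\lambda\le2$ for $t\ge t_0$. Integrate \eqref{enmon} on $[t_0,t]$ with $x_0=x(t)-t/16+R$. Since $u$ is bounded in $H^1$, we get
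$$\frac12\int\Psi(u_x^2+u^2)(t)\le\mathcal I_1(t)+C(u)e^{-R/B_1}\le\mathcal I_1(t_0)+C'(u)e^{-R/B_1}.$$
As $t\to+\infty$, we have $x_0\to+\infty$ and $\mathcal I_1(t_0)\to0$. Hence $\limsup_t\int_{y>R}\be$ tends to $0$ as $R\to\infty$. Since $\N$ is integrable, for each $\delta>0$ the bound \eqref{good} holds at arbitrarily large times. Lemma \ref{Lstab} then gives (Soliton).

Now take $\beta=\min(\alpha_0^2,\omega_\infty/100)$, and a time $t_1$ at which \eqref{good} holds and $\omega(t_1)>\omega_\infty/2$. These conditions persist for nearby data. For such data, as long as Lemma \ref{Lstab} applies, we have $|\lambda/\lambda(t_1)-1|\le\frac14$ and $\omega+|b|\lesssim\alpha_0$. Hence $\|\e\|_{L^2}^2\lesssim\alpha_0$ by \eqref{mass}. By continuity the solution is trapped, with $\lambda$ bounded. So (Soliton) is open.

\noindent{\bf Step 3: Nonemptiness.}
For a trapped solution, $M_0-\int Q^2\ge\lim h\ge0$. Thus $M_0<\int Q^2$ implies (Exit). Next, as long as $u(t)\in\U_\kappa$, \eqref{expand} with $\Psi=1$ and $\vartheta=0$ gives
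$$2\lambda^2E_0+M_0-\int Q^2\ge\sW(\omega)+c_2\int\be-C_2b^2,$$
while $|b|\lesssim\alpha_0+\omega+\|\e\|_{L^2}^2$ by \eqref{mass}. If $E_0<0$, we deduce that $\omega+\int\be+\lambda^2|E_0|\lesssim\alpha_0$, which implies (Soliton).

Finally, fix $\tau_0$ small, then $\lambda_0$ large, then $r_0$ small, so that the data
\begin{equation}\label{seg}
u_0=(1+\tau)\lambda_0^{-\frac12}Q(\cdot/\lambda_0)+g,\qquad|\tau|\le\tau_0,\quad\|g\|_{H^1}<r_0,
\end{equation}
lie in $\U_{\alpha_0}$, with $M_0<\int Q^2$ for $\tau=-\tau_0$ and $E_0<0$ for $\tau=\tau_0$. By connectedness, the set $K(g)$ of those $\tau$ which lead to (Blow down) is compact and nonempty. \qed

\section{The blow down law and proof of Theorem \ref{T2}}
In this section, $u$ is a trapped solution with $\omega_\infty=0$.

\subsection{Almost conservation of the energy of the soliton}
Let $\mathcal H$ be the complex Hilbert space with norm $\|V\|_{\mathcal H}^2=\int(|V'|^2+|V|^2)\jy^{-5/2}$. The Hermitian form $\B$ is bounded and weakly sequentially continuous on $\mathcal H$.

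\begin{lemma}\label{Lnull}
If $V\in\mathcal H$, $\tau\in\R$ and $i\tau V=\mathcal LV$, then $\B(V)=0$. Moreover, for all $\beta>0$ there is $R$ such that for all $V\in\mathcal H$ and $\tau\in\R$,
\begin{equation}\label{null}
|\B(V)|\le\beta\|V\|^2_{\mathcal H}+R\langle\tau\rangle^{-2}\|i\tau V-\mathcal LV\|^2_{H^{-2}(-R,R)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\in\R$ solve $\theta+\theta^3=\tau$. The roots of $-r^3+r=i\tau$ are $i\theta$ and $-\frac{i\theta}2\pm(1+\frac34\theta^2)^{1/2}$. The function $-V'''+V'-i\tau V$ decays exponentially, and $V$ grows at most polynomially. By variation of constants, there are $c_\pm\in\mathbb C$ such that $V-c_\pm e^{i\theta y}$ and its first two derivatives tend to $0$ at $\pm\infty$.

Put $\Sigma=|c_+|^2-|c_-|^2$ and $\Sigma_0=4\re[\overline{a_1^0(V)}(V,Q)]$. Multiply the equation by $2\overline V$, and then by $2\overline{LV}$. Integrating the real parts gives
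\begin{equation}\label{flux}
(1+3\theta^2)\Sigma=\B(V)+\Sigma_0,\qquad(1+\theta^2)(1+3\theta^2)\Sigma=\Sigma_0.
\end{equation}
For the second identity we used $L\Lambda Q=-2Q$, $LQ'=0$, and the fact that $2\re(i\tau V\overline{LV})=-2\re(i\tau V\overline{V'})'$ has integral $-2\tau\theta\Sigma$. If $\tau=0$, then $\theta=0$ and \eqref{flux} gives $\B(V)=0$. If $\tau\ne0$, the scalar product of the equation with $Q$ gives $(V,Q)=0$. Then $\Sigma_0=\Sigma=0$, and again $\B(V)=0$.

Suppose that \eqref{null} fails for every $R$. Then there are $V_j$ and $\tau_j$ with $\|V_j\|_{\mathcal H}=1$, $|\B(V_j)|\ge\beta$, and $\langle\tau_j\rangle^{-1}(i\tau_jV_j-\mathcal LV_j)\to0$ as distributions. Along a subsequence, $V_j\rightharpoonup V$ with $|\B(V)|\ge\beta$, and $\tau_j\to\tau\in[-\infty,+\infty]$. If $\tau$ is infinite, then $V=0$. Otherwise $i\tau V=\mathcal LV$. In both cases $\B(V)=0$, a contradiction.
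\end{proof}

\begin{lemma}\label{Lk}
For all $\beta>0$ there are $C_\beta,\delta_\beta>0$, independent of $u$, such that $D(s)\le\delta_\beta$ implies
$$|k(s)|\le\beta\lambda^2(s)\int_s^\infty\frac\N{\lambda^2}+C_\beta n^2(s).$$
\end{lemma}

\begin{proof}
Let $V=\mathbf 1_{[s,\infty)}\e/\lambda\in L^2(\R,\mathcal H)$ and $S=\int_s^\infty\N/\lambda^2$, and let $R$ be given by \eqref{null}. By \eqref{mod}, $V_s-\mathcal LV=r_1+r_2$, with values in $H^{-2}(-R,R)$. Here $r_1$ is a measure, which includes the jump of $V$, with total mass
$$\|r_1\|\le C_R\Big(\frac{n(s)}{\lambda(s)}+\int_s^\infty\frac\N\lambda\Big)\le C_R\Big(\frac{n(s)}{\lambda(s)}+\big(D(s)S\big)^{\frac12}\Big).$$
The other term satisfies $\|r_2\|_{L^2}^2\le C_R\int_s^\infty\omega^2n^2/\lambda^2\le C_RD(s)S$, by Lemma \ref{Ltrap}\,(5). We take the Fourier transform in time, apply \eqref{null} to $\widehat V(\tau)$, and use Plancherel's identity. Since $\widehat{r_1}$ is bounded and $\langle\tau\rangle^{-2}$ is integrable,
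$$\Big|\int_s^\infty\frac{\B(\e)}{\lambda^2}\Big|\le\big(\beta+C_RD(s)\big)S+C_R\frac{n^2(s)}{\lambda^2(s)}.$$
To conclude, integrate the law of $k/\lambda^2$ on $[s,\infty)$, use Lemma \ref{Ltrap}\,(5) to bound $\eta$, and rename $\beta$.
\end{proof}

\subsection{A priori bounds}
From now on we also use $\xi$ as a time variable, with $d\xi=\lambda\,ds$. We let $z=\lambda^{1/2}$, and write $z(X)$ for its value when $\xi=X$. Let
$$\D(X)=\int_0^\infty\min(\xi,X)\N\,ds=\xi_0D|_{t=0}+\int_{\xi_0}^XD\,d\xi.$$
Section 6 requires estimates that are uniform in the solution. We therefore assume that, for a small $\delta_0=\delta_0(q)$, a function $\Gamma>0$ on $[\xi_0,\infty)$ satisfies:
\begin{itemize}
\item[(H1)] $X^{-\sigma}\Gamma(X)$ is nondecreasing, $\Gamma(X)/X$ is nonincreasing, and $\Gamma(\xi_0)\le\delta_0\xi_0$;
\item[(H2)] $\lambda+\xi_0D+(\gamma\xi_0)^\sigma\le\Gamma(\xi_0)$ at $t=0$;
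\item[(H3)] $\int_{x>\xi_0}\min(x,X)w_0^2\le\Gamma(X)$ for all $X\ge\xi_0$.
\end{itemize}
These assumptions and Lemma \ref{Ltrap}\,(2) imply
\begin{equation}\label{crude}
\gamma\Gamma^{-m}(X)\le\frac{\Gamma(X)}X,\quad D\le\frac{\D(\xi)}\xi\le\delta_0,\quad\lambda+|x-\xi|\lesssim\delta_0^{\frac12}\xi.
\end{equation}

Let $\rho(y)=\int_{-\infty}^y\Lambda Q$, so that $\rho(+\infty)=-I/2$. Let $X\ge\xi_0$, and let $\chi$ be smooth, bounded with its derivatives, and zero on $[3,\infty)$. We define
$$J=z\,(\e,\rho\tilde\chi),\qquad\tilde\chi(s,y)=\chi\Big(\frac{x(s)+\lambda y}X\Big).$$

\begin{lemma}\label{LJ}
Assume {\rm(H1)--(H3)}. For $\xi\le4X$,
\begin{equation}\label{Jid}
\Big|J_s-\chi\Big(\frac{x(s)}X\Big)\Big(\frac{I^2}4z_s+zb\Big)\Big|\le C_\chi z\mathcal R,
\end{equation}
where $C_\chi$ depends only on $q$ and $\|\chi\|_{C^3}$, and
$$\mathcal R=\Big(\omega+\frac\lambda X\Big)n+\N+\frac{\lambda^2}{X^2}+\frac\lambda X\int_{2<y<3X/\lambda}\be.$$
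Moreover, on the time interval where $X'/2\le\xi\le X'$, with $\xi_0\le X'\le4X$, we have $\int zn\,ds\le\D(X')^{1/2}$ and
\begin{equation}\label{Rb}
\int z\mathcal R\,ds\lesssim\Big(\sup z+\D(X')^{\frac12}\Big)\Big(\sup\Big(D+\frac\lambda\xi\Big)+\frac{\Gamma(X)+\D(X)}X\Big).
\end{equation}
\end{lemma}

\begin{proof}
With $g=\rho\tilde\chi$, equation \eqref{eqe} gives
$$z^{-1}J_s=(\e,\partial^\sharp g+g_{yyy})+(f_\omega(\e)+G,g_y)+\big(a_1(\Lambda\Qo+m\omega Z_\omega)+a_2\Qo',g\big),$$
and $\partial^\sharp g=-(1+a_2+a_1y)\tilde\chi\Lambda Q$. Only two terms have no exponentially localized factor. The first is $(\e,\rho\tilde\chi_{yyy})=O_\chi((\lambda/X)^{5/2})$. The second is $(f_\omega(\e),\rho\tilde\chi_y)$, which is $O_\chi(\mathcal R)$ by \eqref{GN}. In the other terms we replace $\tilde\chi$ by its value at $y=0$, and we use \eqref{G} and \eqref{mod}. Up to $O_\chi(\mathcal R)$, we obtain $\chi(x(s)/X)$ times
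$$-(\e,L\Lambda Q)+a_1(\Lambda Q,\rho)+a_2(Q',\rho)=2(\e,Q)+\frac{I^2}8a_1.$$
This proves \eqref{Jid}, since $za_1=2z_s$. Next,
\begin{equation}\label{CS}
\int zn\,ds\le\Big(\int\xi\N\,ds\Big)^{\frac12}\Big(\int\frac{d\xi}\xi\Big)^{\frac12}.
\end{equation}
Together with $\omega\lesssim D$, this handles the first term of $\mathcal R$. The second and third terms are estimated directly. For the last one we use Lemma \ref{Ltail} with $A=1$ and $4X$ in place of $X$, noting that $(\Gamma+\D)(4X)\le4(\Gamma+\D)(X)$.
\end{proof}

\begin{proposition}\label{Papr}
If $\delta_0$ is small enough, {\rm(H1)--(H3)} imply, for all times,
$$\lambda+\D(\xi)+|x-\xi|\lesssim\Gamma(\xi),\qquad\omega\lesssim D\lesssim\Gamma(\xi)/\xi.$$
\end{proposition}

\begin{proof}
Let $0<\beta<1$, $A=\beta^{-2}$ and $\mathcal M=\int_{y>2A}\e^2$. The implicit constants below do not depend on $\beta$. By \eqref{crude} and Lemma \ref{Ltrap}\,(5), we can take $\delta_0$ so small that Lemma \ref{Ltail} applies, and that $C_A\eta$, $\delta_0$ and $\lambda/\xi$ are at most $\beta$. Then \eqref{Fb} and Lemma \ref{Ltail} give
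\begin{equation}\label{FM}
0\le\F\le b+\sM(\omega)+2\mathcal M+\beta n,\qquad\xi\mathcal M\lesssim\Gamma(\xi)+\beta\D(\xi).
\end{equation}
Fix $X^*$ and let $K=1+\sup_{\xi\le X^*}(\lambda+\D)/\Gamma$. For $\xi_0\le X\le X^*$, put $P=(1+\beta K)\Gamma(X)$.

\noindent{\bf Step 1: Upper bound on $\lambda$.}
Let $X_-=\max(\xi_0,X/2)$, and take $\chi=1$ on $(-\infty,2]$. For $\xi\in[X_-,X]$, Lemma \ref{LJ} and \eqref{FM} give
$$|J|\lesssim C_Azn+(X\mathcal M)^{\frac12}\lesssim P^{\frac12},\qquad\int z(\mathcal R+\beta n)ds\lesssim\beta\big(K\Gamma(X)\big)^{\frac12}\le P^{\frac12}.$$
Consider a subinterval $[X_1,X]$ on which $\lambda\ge P$. On it, $\omega+\mathcal M\lesssim P/X$ by \eqref{crude}, and $z\,ds\le P^{-1/2}d\xi$. By \eqref{FM}, $-\int zb\,ds\le CP^{1/2}$. Hence \eqref{Jid} gives $z(X)\le z(X_1)+CP^{1/2}$. Taking $X_1$ minimal, we see that in all cases
$$z(X)\le z(X_-)+CP^{\frac12}.$$
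We sum over dyadic intervals, using (H1) and (H2), and obtain $z^2(X)\lesssim P$.

\noindent{\bf Step 2: Proof of $D\lesssim n+\mathcal M$.}
By \eqref{FM}, $D\le C_3(\omega+n+\mathcal M)$. There is nothing more to prove at a time $s$ where $2C_3\omega\le D$. Otherwise, for all $s'\ge s$,
$$\omega(s')\lesssim D(s')\le D(s)\lesssim\omega(s),\qquad\text{so that}\quad\lambda(s)\lesssim\lambda(s').$$
Lemma \ref{Lk}, with a parameter $\beta'$, then gives $\omega\lesssim|k|+|b|\lesssim\beta'D+C_{\beta'}n$. The claim follows by fixing $\beta'=\beta'(q)$ small and taking $\delta_0\le\delta_{\beta'}$.

\noindent{\bf Step 3: Conclusion.}
By Step 1, the Cauchy--Schwarz inequality and (H1),
\begin{equation}\label{nint}
\int_{\xi_0}^Xn\,d\xi\le\D(X)^{\frac12}\Big(\int_{\xi_0}^X\lambda\frac{d\xi}\xi\Big)^{\frac12}\lesssim\big(\D(X)P\big)^{\frac12}.
\end{equation}
Integrating Step 2 and using \eqref{FM}, we get $\D(X)\lesssim P+(\D(X)P)^{1/2}$, hence $\D(X)\lesssim P$. Thus $K\lesssim1+\beta K$, and $K\lesssim1$ for $\beta$ small. Finally, $|x-\xi|\lesssim\int\lambda(n+\N)ds\lesssim\Gamma(\xi)$ by \eqref{nint}.
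\end{proof}

\subsection{The effective equation}

\begin{proposition}\label{Plaw}
For all $\beta,c_*>0$ there is $\delta>0$ with the following property. Assume {\rm(H1)--(H3)}. Let $X\ge\xi_0$ be such that $\Gamma(X)\le\delta X$, and $\lambda\ge c_*\Gamma(X)$ whenever $\xi\ge X$. Then for $X\le X_1\le X_2\le2X$,
$$\bigg|z(X_2)-z(X_1)-\frac2I\int_{X_1}^{X_2}w_0\,dx-d\gamma\int_{X_1}^{X_2}z^{4-q}\,d\xi\bigg|\le\beta\,\Gamma(X)^{\frac12}.$$
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(X)$, and let $\chi$ be supported in $[1,2]$. Here $o(\cdot)$ refers to $\delta\to0$, with $c_*$ and a bound on $\|\chi\|_{C^3}$ fixed. We integrate \eqref{Jid} from $\xi=\xi_0$ to $\xi=4X$. By \eqref{Rb} with $X'=2^{2-j}X$, Proposition \ref{Papr} and (H1),
$$\int z\mathcal R\,ds\lesssim\Gamma^{\frac12}\sum_{j\ge0}2^{-j\sigma/2}\min(1,2^j\delta)=o(\Gamma^{\frac12}).$$
At both end times, $|\tilde\chi|\le C_\chi\lambda|y|/X$. The function $\tilde\chi$ is supported in $y\ge0$ at the initial time, and in $y\le0$ at the final time. Thus, up to $o(\Gamma^{1/2})$, $J$ goes from $-\frac I2\int w_0\chi(x/X)dx$ to $0$. Since $|x(s)-\xi|\lesssim\delta X$, replacing $\chi(x(s)/X)$ by $\chi(\xi/X)$ costs $o(\Gamma^{1/2})$, by \eqref{mod} and \eqref{CS}. With $b=k-\sE(\omega)$, we obtain
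$$\int\chi\Big(\frac\xi X\Big)\Big(z_s+\frac4{I^2}z\big(k-\sE(\omega)\big)\Big)ds=\frac2I\int w_0\,\chi\Big(\frac xX\Big)dx+o(\Gamma^{\frac12}).$$

For $\xi\in[X,2X]$, Lemma \ref{Lk} gives $|k|\lesssim\beta'c_*^{-2}\Gamma/X+C_{\beta'}\N$ for any $\beta'>0$, once $\delta$ is small. Hence, on this interval,
$$\int z|k|\,ds\lesssim\big(\beta'c_*^{-\frac52}+C_{\beta'}\delta\big)\Gamma^{\frac12},$$
and this integral is $o(\Gamma^{1/2})$. By \eqref{WE}, $\frac4{I^2}z\sE(\omega)ds=(1+o(1))\,d\gamma z^{4-q}d\xi$. By \eqref{crude}, $\gamma z^{4-q}\le C(c_*)\Gamma^{1/2}/X$. This proves the claim with the smooth cut-off $\chi(\cdot/X)$ in place of $\mathbf 1_{[X_1,X_2]}$.

Finally, on a subset of $[X,2X]$ of measure $\beta''X$, the integral of $|z_\xi|+|w_0|+\gamma z^{4-q}$ is at most $C(c_*)(\sqrt{\beta''}+\delta)\Gamma^{1/2}$, by \eqref{mod}, \eqref{CS} and (H3). We can choose $0\le\chi\le1$ so that the two cut-offs differ only on such a set, with $\|\chi\|_{C^3}\le C(\beta'')$. It remains to fix $\beta''$ small, and then $\delta$.
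\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
In this subsection the constants may depend on $u$.

\noindent{\bf Step 1: Proof of (1).}
Choose $t_0$ at which $D+\int_{y>0}\e^2\le\delta_0/4$. Since $u$ is bounded in $H^1$, we have, for fixed test functions $\Theta$ and $\chi$,
$$\Big|\frac d{dt}\int\Theta u^2\Big|\le C\|\Theta'\|_{W^{2,\infty}},\qquad\Big|\frac d{dt}\int\chi u\Big|\le C\|\chi'\|_{H^2}.$$
Since $\int_{x>0}\min(x,X)u_0^2=\int_0^X\mu$, the first bound gives $\int_{x>0}\min(x,X)u^2(t_0)\le CX^{1-p}$ for $X\ge1$. We now take $t_0$ as the initial time, and translate so that the soliton starts at a large $\xi_0$. Then
$$\int_{x>\xi_0}\min(x,X)w_0^2\le\frac{\delta_0}4\xi_0+CX^{1-p},$$
with $C$ independent of $\xi_0$. Thus (H1)--(H3) hold with $\Gamma(X)=\delta_0\xi_0^pX^{1-p}$ if $\xi_0$ is large. Proposition \ref{Papr} gives $\lambda\le C\xi^{1-p}$ and $\lambda^{-m}\le C\xi^{-p}$, and we know that $x\sim\xi$. If $p=p_*$, this reads $\lambda\asymp\xi^\sigma$, and \eqref{rate} follows from $dt=\lambda^2d\xi$.

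\noindent{\bf Step 2: Proof of (2).}
We keep this setting, with $p=p_*$. The second bound of Step 1 shows that $\int_{X_1}^{X_2}w_0=\int_{X_1}^{X_2}u_0+O(1)$, uniformly in $X_1$ and $X_2$. By assumption, $\int_X^{2X}|u_0-cx^{\sigma/2-1}|=o(X^{\sigma/2})$. Let $Z_X(r)=X^{-\sigma/2}z(rX)\asymp r^{\sigma/2}$. By Proposition \ref{Plaw}, as $X\to\infty$,
$$Z_X(r_2)-Z_X(r_1)=\int_{r_1}^{r_2}\Big(\frac{2c}Ir^{\frac\sigma2-1}+d\gamma Z_X^{4-q}\Big)dr+o(1),$$
locally uniformly in $r_1,r_2>0$. By Ascoli's theorem, every sequence $X\to\infty$ has a subsequence along which $r^{-\sigma/2}Z_X(r)$ converges locally uniformly to a solution $Y\asymp1$ of
$$rY'=\frac{2c}I+d\gamma Y^{4-q}-\frac Y{q-3},\qquad0<r<\infty.$$
The right side is strictly decreasing in $Y$ and vanishes at $Y_c$. A nonconstant solution would leave every compact subset of $(0,\infty)$ as $r$ decreases. Hence $Y=Y_c$, and $\lambda\sim Y_c^2\xi^\sigma$. Then $t\sim\frac{q-3}{q+1}\lambda^2\xi$, and (2) follows. For $c=0$ we have $Y_0^{q-3}=(q-3)d\gamma$, which gives \eqref{univ}.

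\noindent{\bf Step 3: Proof of (3).}
Here we start from $t=0$, with $\xi_0\gg\lambda(0)$. Letting $X\to\infty$ in Lemma \ref{Ltail}, with $A=1$, we find
$$\int_{\xi_0}^\xi\Big(\N+\int_{y>0}\be\Big)d\xi'\le C+C\int_0^s\xi\N\,ds'=o(\xi).$$
So, for any $\delta>0$ and all large $X$, \eqref{good} holds at some time with $\xi\in[X/2,X]$. By (2) with $c=0$, $\lambda$ varies by a factor $2^\sigma+o(1)<2$ on this interval. Lemma \ref{Lstab} concludes the proof. \qed

\section{Proof of Theorem \ref{T3}}
\subsection{Critical tails and oscillating rates}
We use the data \eqref{seg}, and the function $\zeta$ from the proof of Lemma \ref{Ltail}. Let $g_{c,R}=cx^{-\frac{q-4}{q-3}}\zeta(x/R)$. For (1), it suffices to take $g=g_{c,R}$ with $R$ large, and $\tau\in K(g)$.

For (2), let $\mathcal X$ be the completion of $C_c^\infty$ for the norm
$$\|g\|_{H^1}+\sup_{R\ge1}\Big(\frac{R^{p_*}}{\Xi(R)}\int_{x>R}g^2\Big)^{\frac12}.$$
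In the open ball of radius $r_0$ of $\mathcal X$, let $\mathcal O_j^\pm$ be the set of $g$ such that, for every $\tau\in K(g)$, there is $t>j$ with $(t^{-2/(q+1)}\lambda(t))^{\pm1}>j$. This set is open, because the flow is continuous, (Blow down) is a closed condition, and $\tau$ varies in a compact interval.

It is also dense. Indeed, $g_{c,R}\to0$ in $\mathcal X$ as $R\to\infty$. If $g_0\in C_c^\infty$ lies in the ball, then $g_0+g_{c,R}\in\mathcal O_j^\pm$ for $\pm c$ large and then $R$ large, by Theorem \ref{T2}\,(2). By Baire's theorem some $g$ belongs to all the sets $\mathcal O_j^\pm$. Any $\tau\in K(g)$ then gives (2).

\subsection{Failure of the local convergence in $H^1$}
We send a high frequency wave packet through the soliton, in the spirit of dispersive blow up \cite{BS}. Let $\mathcal X=H^1\cap L^2(x_+^pdx)$. Let $\mathcal O_j$ be the set of $g$ in the ball of radius $r_0$ such that, for every $\tau\in K(g)$, $\|\e_y(t)\|_{L^2(-1,1)}>j$ for some $t>j$. As before, $\mathcal O_j$ is open, and (3) follows if it is dense.

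Fix $g$ and a small $a>0$. For $\tau\in K(g)$, $\F(t)$ decreases to $0$ and $\omega\lesssim\F$. By Dini's theorem there is $T>j+1$ such that $\lambda(T)>2+2j/a$ for all $\tau\in K(g)$. Take $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_{L^2}=1$, and set
$$\psi_N(t)=e^{-(t-T)\partial_x^3}\big[aN^{-1}\cos(Nx)\chi\big].$$
With $t'=t-T$, we have $\psi_N(t)=aN^{-1}\re[e^{iNx+it'N^3}\chi_{N,t'}(x+3N^2t')]$, where $\widehat{\chi_{N,t'}}(\theta)=e^{it'(3N\theta^2+\theta^3)}\widehat\chi(\theta)$. Consequently, as $N\to\infty$:
\begin{itemize}
\item $\|\psi_N\|_{L^2}\to0$, $\|\partial_x\psi_N\|_{L^2}\to a/\sqrt2$, and $\int|x|^p\psi_N^2(0)=O(N^{2p-2})\to0$;
\item for fixed $t>T$ and $R$, $\psi_N(t)\to0$ in $H^1(x>-R)$.
\end{itemize}
It is therefore enough to show that $g+\psi_N(0)\in\mathcal O_j$ for large $N$.

If not, there are $\tau_N\in K(g+\psi_N(0))$ violating the definition of $\mathcal O_j$, with $\tau_N\to\tau$ along a subsequence. Let $u_N$ be the corresponding solutions, and $u$ the solution associated with $(\tau,g)$. By Lemma \ref{Lsm}, $u_N-u-\psi_N\to0$ in $H^1$, locally uniformly in time. In particular $u_N\to u$ in $L^2$, so $u$ is trapped. If $u$ were in the (Soliton) regime, the criterion of Step 2 of Section 4.3 would hold for $u$, hence for $u_N$, at some $t_1>T$. This is impossible, so $\tau\in K(g)$.

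At the time $t_N=T-x(T)/(3N^2)$, the packet is centered at $x(T)$, and $\chi_{N,t_N-T}\to\chi$ in $H^1$. Since $\partial_x\psi_N(t_N)\rightharpoonup0$ in $L^2$, the remainder $\e_N$ of $u_N$ satisfies
$$\liminf\|\partial_y\e_N(t_N)\|_{L^2(-1,1)}\ge\lambda(T)a/\sqrt2>j.$$
This contradiction proves (3).

\subsection{Faster power rates}
Fix $0<p<p_*$. Here the constants may also depend on $p$. Proposition \ref{Plaw} requires a lower bound on $\lambda$, which is automatic only for critical tails. We obtain it by deforming a critical tail into the desired one.

\noindent{\bf Step 1: The initial data.}
Let $\lambda_0$ be large, $\delta=\gamma\lambda_0^{-m}$ and $\xi_0=\lambda_0/\delta$, so that $(\gamma\xi_0)^\sigma=\lambda_0$. For $1\le N\le\infty$, let $\sL_N=\lambda_0$ on $(-\infty,\xi_0]$, and
$$\sL_N(x)=\lambda_0\min\big((x/\xi_0)^{1-p},N(x/\xi_0)^\sigma\big)\qquad\text{for }x\ge\xi_0.$$
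Let $g_N$ be the convolution of $\frac I2(\sL_N^{1/2})'$ with a mollifier at scale $\lambda_0$, supported in $[0,\lambda_0]$. Then $|g_N|+\lambda_0|g_N'|\lesssim\mathbf 1_{x>\xi_0}\sL_N^{1/2}/x$, and $N\mapsto g_N$ is continuous from $[1,\infty]$ to $H^1$. The function $\tilde g=\lambda_0^{1/2}g_N(\xi_0+\lambda_0\cdot)$ satisfies $\|\tilde g\|_{L^\infty}+\|\tilde g\|^2_{H^1}\lesssim\delta$.

We consider the data with $\lambda(0)=\lambda_0$, $x(0)=\xi_0$ and
$$\e(0)=\tau\delta Q+\Pi\tilde g,\qquad|\tau|\le C_0,$$
where $\Pi$ is the orthogonal projection onto $\{\Lambda Q,y\Lambda Q\}^\perp$. If $C_0^2\delta\le1$, then
$$M_0-\int Q^2=2\tau\delta\int Q^2+O(\delta),\qquad\lambda_0^2E_0=-\tau\delta\int Q^2+O(\delta).$$
We fix $C_0$ large. For $\delta$ small and all $N$, the data lie in $\U_{\alpha_0}$, $\tau=-C_0$ leads to (Exit), and $\tau=C_0$ leads to (Soliton).

For a blow down solution of this family, $D(0)\lesssim\F(0)\lesssim\delta$. So (H1)--(H3) hold with $\Gamma=C\sL_N$, where $C$ is independent of $\delta$ and $N$. Moreover,
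\begin{equation}\label{w0}
\frac2I\int_{X_1}^{X_2}w_0=\sL_N^{\frac12}(X_2)-\sL_N^{\frac12}(X_1)+O(\delta\lambda_0^{\frac12}).
\end{equation}

\noindent{\bf Step 2: Two lower bounds.}
Let $\mathcal S$ be the set of $(\tau,N)$, with $N<\infty$, that lead to (Blow down). On $\mathcal S$, Proposition \ref{Papr} gives $\gamma\lambda^{-m}\lesssim N(\gamma\xi)^\sigma/\xi$. Thus
\begin{equation}\label{low1}
\lambda\ge c_3N^{-1-\frac1m}\sL_N(\xi),
\end{equation}
where $0<c_3\le\frac14$ is independent of $\delta$ and $N$. Next, we sum Proposition \ref{Plaw} over dyadic intervals, use \eqref{w0}, and drop the positive term containing $\gamma$. We find that for each $c_*>0$ there is $\delta_1(c_*)>0$ with the following property. If $\sL_N(X_0)\le\delta_1X_0$, and $\lambda\ge c_*\sL_N(\xi)$ for $\xi\ge X_0$, then
\begin{equation}\label{low2}
z(X)\ge z(X_0)-\sL_N^{\frac12}(X_0)+\tfrac9{10}\sL_N^{\frac12}(X)\qquad\text{for }X\ge X_0.
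\end{equation}
We now fix $\lambda_0$ so that, in addition, $\delta\le\delta_1(c_3)$.

\noindent{\bf Step 3: Continuation.}
Let $\mathcal G\subset\mathcal S$ be the set where $\lambda\ge c_3\sL_N(\xi)$ for all times. It is closed, and by \eqref{low1} it contains $\mathcal S\cap\{N=1\}$.

It is also open in $\mathcal S$. Indeed, on $\mathcal G$, \eqref{low2} with $X_0=\xi_0$ improves the bound to $\lambda\ge\frac12\sL_N$. On the other hand, given $N_1$, \eqref{low1} allows us to use \eqref{low2} with a large $X_0=X_0(N_1)$. So there is $X_1=X_1(N_1)$ such that $\lambda\ge\frac12\sL_N$ for $\xi\ge X_1$, on all of $\mathcal S\cap\{N\le N_1\}$. The remaining bounded range of $\xi$ is handled by the continuity of the flow.

Consider the distance to $\mathcal S$, taken with the sign $+$ on (Soliton) and $-$ on (Exit). It is continuous on $[-C_0,C_0]\times[1,N_1]$, and has opposite signs for $\tau=\pm C_0$. By the Leray--Schauder continuation principle \cite{LS}, its zero set contains a connected set that meets both $N=1$ and $N=N_1$. This connected set lies in $\mathcal G$. Hence $\mathcal G$ contains points with $N$ arbitrarily large.

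\noindent{\bf Step 4: Conclusion.}
Passing to the limit along a subsequence, we obtain a solution with $N=\infty$. It does not exit, since (Exit) is open, and it satisfies $\lambda\ge c_3\sL_\infty(\xi)$. It is therefore a blow down solution. Since $1-p>\sigma$, we have $\int_X^{2X}z^{4-q}d\xi=o(X^{(1-p)/2})$. Proposition \ref{Plaw} and \eqref{w0} now give $z\sim\sL_\infty^{1/2}(\xi)$. Since $x\sim\xi$ and $dt=\lambda^2d\xi$, this proves (4). \qed

\appendix
\section{A smoothing property of the flow}

\begin{lemma}\label{Lsm}
Let $u_N$ and $u$ be solutions of \eqref{eq}. Assume that $u_N(0)$ is bounded in $H^1$ and tends to $u(0)$ in $L^2$. Then $u_N-u-e^{-t\partial_x^3}(u_N(0)-u(0))\to0$ in $C([0,T],H^1)$ for all $T$.
\end{lemma}

\begin{proof}
The solutions are uniformly bounded in $H^1$, so it suffices to treat a small $T$ depending on this bound. Let
$$\|v\|_S=\|v\|_{L^\infty_TL^2_x}+\|v\|_{L^6_TL^\infty_x}+\|v_x\|_{L^\infty_xL^2_T},\qquad\|v\|_M=\|v\|_{L^4_xL^\infty_T}.$$
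For $v_t+v_{xxx}=g$, the linear estimates of \cite{KPV0,KPV} give
\begin{gather*}
\|v\|_S\lesssim\|v(0)\|_{L^2}+\|g\|_{L^1_TL^2},\qquad\|v\|_M\lesssim\|v(0)\|_{H^{1/4}}+\|g\|_{L^1_TH^{1/4}},\\
\|\partial_x(v-e^{-t\partial_x^3}v(0))\|_{L^\infty_TL^2}\lesssim\|g\|_{L^1_xL^2_T}.
\end{gather*}
For bounded $u$ we have $|f_\gamma'(u)|\le Cu^4$ and $|f''_\gamma(u)|\le C|u|^3$. Hence
$$\|f_\gamma(u)_x\|_{L^1_TH^1}\le CT^{\frac12}\big(1+\|u\|_M^2+\|u_x\|_S\big)\|u_x\|_S.$$
For $T$ small, the usual continuity argument bounds $\|\partial_xu_N\|_S$, $\|u_N\|_S$, $\|u_N\|_M$ and $\|f_\gamma(u_N)_x\|_{L^1_TH^1}$ uniformly in $N$. The same bounds hold for $u$.

For $v=u_N-u$, the source term is $g=-f_\gamma'(u_N)v_x-(f_\gamma'(u_N)-f_\gamma'(u))u_x$, and $\|g\|_{L^1_TL^2}\le CT^{1/2}\|v\|_S$. Thus $\|v\|_S\to0$. By interpolation, $g\to0$ in $L^1_TH^{1/4}$ and $v(0)\to0$ in $H^{1/4}$, so $\|v\|_M\to0$. Finally $\|g\|_{L^1_xL^2_T}\le C(\|v\|_S+\|v\|_M)\to0$, and the last linear estimate concludes the proof.
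\end{proof}

\end{document}
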